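\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title{Freeness of the Kauffman bracket skein module of a knot exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Kauffman bracket skein module of a knot exterior in $S^3$ is free over $\bZ[A^{\pm1}][m]$, where $m$ is the meridian, whenever it is finitely generated over that ring. For a small knot no finiteness assumption is needed at a root of unity $\zeta$: the module is projective over $\bZ[\zeta][m]$, of finite rank independent of $\zeta$. This reduces Przytycki's torsion conjecture for knots, with integer coefficients, to finite generation.
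\end{abstract}

\keywords{Knot, skein module, Kauffman bracket, torsion, syzygy}
\maketitle

\section{Introduction}

At $A=-1$ the Kauffman bracket skein module of a 3-manifold is the universal ring of $SL_2$-characters of its fundamental group \cite{Bu2,PSi}. The deformation to other values of $A$ need not be flat, since essential spheres and tori can create torsion. Przytycki conjectured that there is no torsion when every closed incompressible surface is boundary parallel \cite[Problem 1.92(E)]{Ki}. A recent account of the problem is \cite{BD}.

For knots the evidence comes from families that can be computed. The module is free for $(2,n)$-torus knots \cite{Bu1}, twist knots \cite{BL} and all two-bridge knots \cite{Le1}. With complex coefficients it is free for all torus knots \cite{Ma}. Each computation finds a spanning set and then proves it independent, either by tracking the syzygies among the relations or by checking that it stays independent among characters. In both cases the spanning set must be exactly right, and March\'e \cite{Ma} points out the lack of a general criterion for freeness. For closed manifolds, Detcherry, Kalfagianni and Sikora \cite{DKS} made the comparison with characters systematic. They work with rational coefficients, and their sharp results assume a reduced character scheme.

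We prove that for every knot in $S^3$, finite generation over the meridian already forces freeness over the integers. For small knots we prove, with no such assumption, that the module is flat at every root of unity and in every characteristic. This falls short of the full conjecture for small knots, because we do not prove finite generation with $A$ an indeterminate.

The method is to resolve the handle slide relations of a bridge presentation. A depth estimate removes the higher syzygies. The first syzygies are controlled by a single identity, which says that a meridian carried once along the knot returns to itself. This identity gives a periodic complex, and we show that its odd homology vanishes for every knot.

\section{The theorems}

Let $R=\bZ[A^{\pm1}]$ and $\delta=-A^2-A^{-2}$. Let $Y$ be an oriented 3-manifold and $P$ a finite set of framed points in $\partial Y$. The skein module $S(Y,P)$ is spanned over $R$ by isotopy classes of framed tangles with ends $P$, modulo the Kauffman relations $L=AL_0+A^{-1}L_\infty$ and $L\sqcup\bigcirc=\delta L$. We omit $P$ when it is empty. For a complex root of unity $\zeta$, put $S_\zeta(Y)=S(Y)\otimes_R\bZ[\zeta]$, where $A$ acts as $\zeta$.

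Let $E$ be the exterior of a knot in $S^3$. Adding a meridian $m$ near $\partial E$ makes $S(E)$ a module over $R[m]$. The knot is \emph{small} if every closed incompressible surface in $E$ is boundary parallel.

\begin{thm}\label{free}
If $S(E)$ is finitely generated over $R[m]$, then it is free over $R[m]$, and hence over $R$.
\end{thm}

\begin{thm}\label{small}
Suppose that the knot is small.
\begin{enumerate}
\item For every root of unity $\zeta$, the module $S_\zeta(E)$ is finitely generated and projective over $\bZ[\zeta][m]$. Its rank does not depend on $\zeta$.
\item For $n\ge1$, the element $A^n-1$ acts injectively on $S(E)$ and bijectively on its $R$-torsion submodule.
\item If $S(E)$ is finitely generated over the skein algebra of $\partial E$, then it has no $R$-torsion.
\end{enumerate}
\end{thm}

Both theorems will be derived from the condition
\begin{equation}\tag{F}
S_{-1}(E)\text{ is finitely generated over }\bZ[m].
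\end{equation}
It is immediate under the hypothesis of Theorem \ref{free}.

\begin{lem}
Small knots satisfy {\rm(F)}.
\end{lem}

\begin{proof}
The commutative ring $\Lambda=S_{-1}(E)$ is generated by finitely many loops \cite{PSi}. If (F) fails, there is a prime $\mathfrak p$ such that $\Lambda/\mathfrak p$ is not integral over the image of $\bZ[m]$. Its fraction field then has a discrete valuation that is nonnegative on $m$ and negative on some loop.

The function $t(g)=-[g]$ on $\pi_1E$ satisfies $t(1)=2$, $t(gh)=t(hg)$ and $t(g)t(h)=t(gh)+t(g^{-1}h)$. In any characteristic, such a function is the trace of an $SL_2$-representation over a finite extension of the field \cite{Ch}. So $\pi_1E$ acts on a Bruhat--Tits tree with no global fixed point, and the meridian fixes a vertex. Hence $E$ contains an essential surface that is closed or has meridional boundary \cite{CS}, \cite[Section 1.3]{CGLS}. In the second case \cite[Theorem 2.0.3]{CGLS} gives a closed essential surface, since the meridional filling is $S^3$. Thus the knot is not small.
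\end{proof}

\begin{lem}\label{fourth}
If {\rm(F)} holds and $\epsilon^4=1$, then $S_\epsilon(E)$ is finitely generated over $\bZ[\epsilon][m]$.
\end{lem}

\begin{proof}
The bracket in $S^3$ of a link $L\subset E$ is nonzero. By the state sum it lies in $A^{|L|}\bZ[A^{\pm4}]$ for a unique $|L|\in\bZ/4$. The Kauffman relations hold in $S^3$, so they are homogeneous for this grading, with $|A|=1$. Therefore $L\mapsto(-\epsilon)^{|L|}L$ is an isomorphism $S_\epsilon(E)\to S_{-1}(E)\otimes\bZ[\epsilon]$. It carries the action of $m$ to that of $\pm m$.
\end{proof}

\section{Bridge presentation}\label{presentation}

We will often compute leading terms, always in the same way. Take a surface with marked points on its boundary. The skein module of the thickened surface is free on the \emph{simple} diagrams, those with no crossings and no trivial loops \cite{Pr}. Given disjoint cutting arcs, filter the module by \emph{weight}, the least number of intersections with the arcs. Call a strand in one of the pieces a \emph{return} if it is parallel into a cutting arc. We use two standard facts.
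\begin{itemize}
\item Simple diagrams correspond bijectively to matching collections of simple diagrams without returns in the pieces. A return lowers the weight.
\item Modulo returns, a crossing between two strands next to a cutting arc can be removed at the cost of $A^{\pm1}$.
\end{itemize}
So leading terms can be found piece by piece, and the order of the strands along an arc matters only up to a power of $A$.

Put the knot in $b$-bridge position with $b\ge3$. The bridge sphere meets $E$ in a $2b$-holed sphere $\Sigma$, which separates a lower handlebody $H$ from an upper handlebody $H'$. Write $H=D\times I$, where $D$ is a disk with holes $1,\dots,b$ in a row. Then $\Sigma$ consists of the top, bottom and outer side of $D\times I$. Let $m_i$ and $m_i'$ be the loops around hole $i$ in the top and the bottom, and take $m=m_b$.

Fix a small disk $Q\subset\Sigma$ at the left end of the outer side. Let $\cC$ be the category whose objects are the even integers $n\ge0$, regarded as sets of $n$ framed points in $Q$, and whose morphisms are skeins in $\Sigma\times I$. Any other even set of points in $\Sigma$ is identified with an object by dragging it into $Q$. We have a left and a right $\cC$-module,
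\[N(n)=S(H,n),\qquad N'(n)=S(H',n).\]
The loops $m_i$ and $m_i'$ lie in the center of $\cC$. The simple diagrams in $D$ show that $N(n)$ is free over $R[m_1,\dots,m_b]$.

Now let $\gamma$ be a simple closed curve in the boundary of a 3-manifold $Y$, missing $P$. Two points on $\gamma$ divide it into two arcs. Let $a,a'$ be the operations of joining the points along these arcs, and $u,u'$ the operations of inserting the arcs. Let $\rho$ turn $\gamma$ so that each point moves to the other. All five are drawn in a collar annulus of $\gamma$ inside $Y$, with framing normal to that annulus. They satisfy
\[au=a'u'=\delta,\qquad au'=a'u=\gamma,\]
\[a\rho=a',\qquad a'\rho=a,\qquad \rho u=u',\qquad\rho u'=u.\]
So there is a complex, in degrees $3,2,1,0$,
\begin{equation}\label{four}
S(Y,P)\xrightarrow{u-u'}S(Y,P\sqcup2)\xrightarrow{1+\rho}S(Y,P\sqcup2)\xrightarrow{a-a'}S(Y,P).
\end{equation}
The last map records the handle slides, in the form used in \cite[Section 3]{BL}. Its cokernel is the skein module of $Y$ with a 2-handle attached along $\gamma$. The whole complex has the shape of the resolution of the counit of quantum $SL_2$ in \cite{CHT,Bi}.

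The handlebody $H'$ is $\Sigma\times I$ with 2-handles attached along disjoint curves $\gamma_1,\dots,\gamma_{b-1}$, each surrounding the two ends of one upper bridge. Apply (\ref{four}) to all of these curves and take the total complex. The result is a complex $F$ of projective right $\cC$-modules with $H_0(F)=N'$.

For a left module $X$ write $F(X)=F\otimes_\cC X$. Then $H_0(F(N))=S(E)$. The complex $F(X)$ lies in degrees $0,\dots,3b-3$, and its terms are sums of modules $X(n)$ of two kinds:
\begin{equation}\label{shape}
n\le2b-4,\qquad\text{or}\qquad n=2b-2\text{ in one of the degrees }b-1,\dots,2b-2.
\end{equation}

\begin{lem}\label{resolution}
$F$ is a resolution of $N'$, and remains one after any change of coefficients.
\end{lem}

\begin{proof}
For each $i$, join a hole inside $\gamma_i$ to a hole outside all the curves by an arc that crosses $\gamma_i$ once and misses the others. These arcs can be chosen disjoint. They give disks in $\Sigma\times I$ dual to the $\gamma_i$. Hence $\Sigma\times I$ is homeomorphic to a thickened disk with holes, in such a way that the $\gamma_i$ become boundaries of holes. The other marked points can be moved to the outer boundary.

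Cut off each of these $b-1$ holes by an arc and filter by weight. The graded complex is a sum of tensor products of complexes $W(t)$ with $t$ even. Here $W(t)$ is (\ref{four}) for a once-holed disk with $t$ points on the cutting arc, modulo returns.

Let $c$ be the diagram of $t/2$ nested arcs around the hole. The diagrams with no strand from the hole to the cutting arc span a subcomplex of $W(t)$. It is free over $R[\gamma]$ on $c$ in degrees $3$ and $0$, and on $uc,u'c$ in degrees $2$ and $1$. Its differentials are
\[\begin{pmatrix}1\\-1\end{pmatrix},\qquad\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad(\delta-\gamma)\begin{pmatrix}1&-1\end{pmatrix},\]
so its only homology is $Rc$ in degree $0$. If $t=0$, this subcomplex is all of $W(t)$.

If $t\ge2$, each remaining diagram joins the two middle points to the hole, and they differ by powers of $\rho$. The quotient complex is therefore $1+\rho\colon R[\rho^{\pm1}]\to R[\rho^{\pm1}]$, with homology $R$ in degree $1$. One closure of such a diagram has a return and the other is $c$. So the connecting map is an isomorphism, and $W(t)$ is exact.

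Thus each $W(t)$ is homotopy equivalent to $R$ in degree $0$ or to zero, and the lemma follows.
\end{proof}

Orient the knot. Give each of the $2b$ loops a sign according to whether the knot passes up or down through it, and let
\[f=\sum_{i=1}^b\pm(m_i-m_i')\]
be the signed sum. Every bridge, upper or lower, has one end of each sign. So $f$ annihilates both $N$ and $N'$.

We now use the higher homotopies of Shamash and Eisenbud \cite[Section 7]{Ei}. There are maps $\sigma_j\colon F_*\to F_{*+2j-1}$, with $\sigma_0$ the differential, whose sum $\sigma$ satisfies
\begin{equation}\label{square}
\sigma^2=f.
\end{equation}
Indeed, $\sigma_1$ is a null-homotopy of $f$, and for $j\ge2$ the map $\sigma_j$ is a null-homotopy of the chain map $-\sum_{0<i<j}\sigma_i\sigma_{j-i}$. These exist by Lemma \ref{resolution}. Note that $\sigma$ is a matrix of morphisms of $\cC$.

If $f$ annihilates $X$, then $\sigma$ is the differential of a periodic complex $T(X)$, which has a quotient complex $C(X)$:
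\[T_n(X)=\bigoplus_{j\equiv n\ (2)}F_j(X),\qquad C_n(X)=\bigoplus_{j\equiv n\ (2),\ j\le n}F_j(X).\]
Both are exact functors of $X$, and $H_0(C(X))=H_0(F(X))$.

\begin{lem}\label{reduction}
If $H_j(F(X))=0$ for $j\ge2$ and $T(X)$ has no odd homology, then $H_1(C(X))=0$.
\end{lem}

\begin{proof}
The complex $F(X)$ is a subcomplex of $C(X)$, and the quotient is $C(X)$ shifted by two. So $H_n(C(X))\to H_{n-2}(C(X))$ is onto for $n\ge3$. In large degrees $C(X)$ and $T(X)$ agree.
\end{proof}

Fix a maximal ideal of $R[m]$, and let $k$ be the algebraic closure of its finite residue field. In $k$, the element $A$ has some finite order $e$, and $m$ has some value $\mu$. Write $\bar X=X\otimes_{R[m]}k$. The next two sections verify the two hypotheses of Lemma \ref{reduction} for $\bar N$. Both use the acyclicity lemma of Peskine and Szpiro \cite{PSz} in the following form.

\begin{lem}\label{acyclic}
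Let $L$ be a bounded complex in nonnegative degrees over a commutative ring, and let $\mathfrak a$ be a finitely generated ideal that annihilates $H_i(L)$ for $i>0$. Suppose that $L_i$ is a direct sum of modules, on each of which some $i$ elements of $\mathfrak a$ form a regular sequence. Then $H_i(L)=0$ for $i>0$.
\end{lem}

\begin{proof}
Tensor $L$ with the Koszul cochain complex on generators of $\mathfrak a$. The Koszul cohomology of $L_i$ vanishes below degree $i$, so the total complex has no cohomology in negative degrees. If $i>0$ were maximal with $H_i(L)\ne0$, its cohomology in degree $-i$ would be $H_i(L)$.
\end{proof}

\section{Higher syzygies}\label{higher}

In this section we assume (F). We begin over $\cO=\bZ[\zeta]$, where $\zeta$ is any complex root of unity. Let $\nu$ be the order of $\zeta^4$ and put $\epsilon=\zeta^{\nu^2}$, so that $\epsilon^4=1$. Let $p_\nu$ be the Chebyshev polynomial with $p_\nu(x+x^{-1})=x^\nu+x^{-\nu}$.

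We use a theorem of Bonahon and Wong \cite{BW}, in the generality given by L\^e \cite{Le2}. Cabling every component of a link $L$ by $p_\nu$ defines a linear map $\Phi$ from the skein module at $\epsilon$ to the skein module at $\zeta$. Moreover, passing a strand through a component of $\Phi(L)$ multiplies the skein by $\zeta^{2\nu}=\pm1$. These statements are proved over $\mathbb C$. They amount to identities in relative skein modules of handlebodies, which are free, so they hold over $\cO$.

For a link $L\subset(\Sigma-Q)\times I$, the skein $\Phi(L)$ lies in the center of $\cC$. Indeed, the diagram of a morphism closes up in $Q$ to a mod 2 cycle, and this meets $L$ an even number of times because $\Sigma$ is planar. Let $Z$ be the $\cO$-algebra generated by all $\Phi(L)$, $m_i$ and $m_i'$. Let $J\subset Z$ be the sum of the annihilators of $N\otimes\cO$ and $N'\otimes\cO$. By Lemma \ref{resolution}, $J$ annihilates the homology of $F(X)$ for any specialization $X$ of $N\otimes\cO$.

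\begin{lem}\label{support}
$Z/J$ is a finitely generated $\cO[m]$-module.
\end{lem}

\begin{proof}
The manifold $E$ is obtained from $(\Sigma-Q)\times I$ by attaching 2-handles. So the kernel of the surjection onto $S_\epsilon(E)$ is spanned by differences $L-L'$, where $L$ and $L'$ are isotopic in $H$ or in $H'$, enlarged by the collar $\Sigma\times I$.

Suppose that they are isotopic in $H$, and let $x$ be a tangle in $H$ that crosses the collar inside $Q\times I$. Close $x$ up by arcs in $Q$. Neither $L$ nor $L'$ links this closure, which is homotopic into the ball below them. So the isotopy crosses $x$ an even number of times, and $\Phi(L)x=\Phi(L')x$. The same holds for $H'$.

Hence $\Phi$ induces a map $S_\epsilon(E)\to Z/J$, taking the action of $m$ to that of $p_\nu(m)$. By Lemma \ref{fourth}, its image spans a finitely generated $\cO[m]$-module. This span is a subalgebra. It is all of $Z/J$, because following the knot along its bridges shows that every $m_i$ and $m_i'$ equals $m$ modulo $J$.
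\end{proof}

We next need coordinates on $D$. Let $d_0$ be a vertical arc separating the $n$ marked points from the holes, and let $d_i$ be a vertical arc between holes $i$ and $i+1$. Let $a_i$ be an arc that cuts off hole $i$ and has both ends on the lower edge of $D$. We may take $a_b=d_{b-1}$.

For $1\le i<b$, the arcs $d_{i-1},a_i,d_i$ bound a triangular region. In it a simple diagram has $h_i$ strands from $d_{i-1}$ to $d_i$, $\beta_i$ strands from $d_{i-1}$ to $a_i$, and $\alpha_i$ strands from $a_i$ to $d_i$. If the diagram meets $d_i$ in $w_i$ points, then
\begin{equation}\label{coordinates}
w_{i-1}=h_i+\beta_i,\qquad w_i=h_i+\alpha_i,\qquad\alpha_i+\beta_i\text{ is even}.
\end{equation}
Around each hole there are only nested arcs and loops. So $N(n)$ has a basis over $R[m_1,\dots,m_b]$ indexed by the nonnegative solutions of (\ref{coordinates}), together with one of finitely many diagrams to the left of $d_0$. That diagram determines $w_0$, and $w_0\le n$.

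Let $\kappa_{ij}$ be the simple loop in the top of $H$ that surrounds holes $i$ and $j$ and misses the other arcs $a_l$. The leading term of $\Phi(\kappa_{ij})$ adds the coordinates of $\nu$ copies of $\kappa_{ij}$, with a unit coefficient. Let $Z_0\subset Z$ be generated by the $m_i$ and the $\Phi(\kappa_{ij})$.

\begin{lem}\label{general}
Over $\cO$, each $N(n)$ is finitely generated over $Z_0$. It is free over the polynomial ring on the $2b-1$ elements $m_1,\dots,m_b$ and $\Phi(\kappa_{i,i+1})$.
\end{lem}

\begin{proof}
For fixed $w_0$ the coordinates are the lattice points of a rational polyhedron. Its recession cone is the set of nonnegative real solutions with $w_0=0$. Such a solution is a sum of paths between holes, so the cone is spanned by the coordinates of the $\kappa_{ij}$. Gordan's lemma gives finite generation of the graded module, and hence of $N(n)$.

For freeness, cut along $a_1,\dots,a_b$ only. In the central disk $\kappa_{i,i+1}$ consists of two strands running beside the boundary from $a_i$ to $a_{i+1}$. Such strands obstruct no others. So the leading term of $\Phi(\kappa_{i,i+1})$ raises their number by $2\nu$ and changes nothing else in the central disk. The graded module is therefore free, and so is $N(n)$.
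\end{proof}

Lemmas \ref{support} and \ref{general} show that
\begin{equation}\label{finite}
H_j(F(N)\otimes\cO)\text{ is finitely generated over }\cO[m]\text{ for every }j.
\end{equation}
Now take $\zeta$ of order $e$, and map $\cO$ to $k$ by $\zeta\mapsto A$.

\begin{lem}\label{cm}
If $n\le2b-3$, then $N(n)\otimes_Rk$ is free over a polynomial ring on $3b-3$ elements of $Z_0\otimes k$, one of which is $m$.
\end{lem}

\begin{proof}
The $2b-3$ arcs $a_1,\dots,a_b,d_2,\dots,d_{b-2}$ are dual to the edges of a trivalent tree whose leaves are the holes. Double $n$ of these arcs, and drag one marked point along the outer boundary into each of the resulting strips. This does not change the $Z_0$-module. Filter by weight with respect to the new system of arcs.

A simple diagram gives a number to each half-edge of the tree. The two numbers on an edge differ by $\pm1$ if the edge is marked, and by $0$ otherwise. Fix these differences, and let $V$ be the real affine space of all assignments with those differences. It has dimension $2b-3$. The \emph{corner numbers} of an assignment are the three quantities $(w+w'-w'')/2$ at each trivalent vertex and the quantity $w/2$ at each leaf. Apart from loops around the holes, the diagrams with the given differences correspond to the set $B\subset V$ where all corner numbers are nonnegative integers.

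There is a point $x_0\in V$ with all corner numbers in $(-1,0)$. To find it, write its value on a half-edge as $-1+s$. It is enough that $\sum|s|<1$ at every vertex. Root the tree at a leaf, and number the levels of the edges from $1$. On an unmarked edge take $s=0$. On a marked edge of level $j$ take $|s|=3^{-j}$ on the half nearer the root and $|s|=1-3^{-j}$ on the other half, with signs that give the required difference. The sum at the root is at most $1/3$. At any other vertex it is at most $1-3^{-j}+2\cdot3^{-j-1}<1$.

Let $\Gamma$ be the cone of assignments with zero differences and nonnegative corner numbers, and $G$ the lattice of those with zero differences and integral corner numbers. If $B$ is nonempty, it is the intersection of $x_0+\Gamma$ with a coset of $G$. The span $k[B]$ is thus a \emph{conic} module over the normal monoid ring $k[\Gamma\cap G]$. Conic modules are maximal Cohen--Macaulay over any field \cite[Section 3]{BG}, a consequence of Hochster's theorem that goes back to Stanley. The $\kappa_{ij}$ span $\Gamma$. So $k[B]$ is finitely generated and Cohen--Macaulay of dimension $2b-3$ over $k[t_{ij}]$, where $t_{ij}$ translates by $\nu\kappa_{ij}$.

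The leading terms of the $\Phi(\kappa_{ij})$ differ from these translations by unit coefficients, and we check that this is harmless. Split the module according to cosets of the lattice spanned by the $\nu\kappa_{ij}$, and let $t_{ij}$ act by the leading term. After the $t_{ij}$ are inverted, each summand is cyclic, and each Laurent monomial of translation zero acts on it by a scalar. These scalars form a character, which extends to all Laurent monomials since $k^*$ is divisible. So each summand becomes the corresponding summand of $k[B]$ when the variables are rescaled. In particular it is Cohen--Macaulay of dimension $2b-3$.

The sum of all these modules, over all choices of differences, is therefore free over a homogeneous system of parameters $\theta_1,\dots,\theta_{2b-3}\in k[t_{ij}]$. Substitute $\Phi(\kappa_{ij})$ for $t_{ij}$. The graded module of $N(n)\otimes k$ is free over $k[m_1,\dots,m_b,\theta_1,\dots,\theta_{2b-3}]$, and hence so is $N(n)\otimes k$.
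\end{proof}

\begin{prop}\label{depth}
If {\rm(F)} holds, then $H_j(F(\bar N))=0$ for $j\ge2$.
\end{prop}

\begin{proof}
By Lemmas \ref{support} and \ref{general}, the homology is finite dimensional. So its annihilator $\mathfrak a$ has finite codimension in $Z_0\otimes k$. By Lemmas \ref{general} and \ref{cm}, the module $\bar N(n)$ is free over a polynomial ring in $r$ variables, where $r=3b-4$ if $n\le2b-4$ and $r=2b-2$ if $n=2b-2$. The preimage of $\mathfrak a$ in that ring has finite codimension, so it contains a regular sequence of length $r$. By (\ref{shape}), we have $r\ge j-1$ for every summand of $F_j(\bar N)$. Apply Lemma \ref{acyclic} to $L_i=F_{i+1}(\bar N)$.
\end{proof}

\section{First syzygies}

We now show that $T(\bar N)$ has no odd homology. Condition (F) is not needed, and coefficients are in $k$ throughout. The plan is to compare $N$ with modules on which a derivative of $f$ is invertible. As is usual for matrix factorizations, $T$ is contractible on such modules.

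Mark a point $v$ on the boundary of hole $b$ in the top of $H$. Following Muller \cite{Mu}, allow tangles to have an even number of additional ends on the vertical segment through $v$, and impose two more relations.
\begin{itemize}
\item A diagram containing a trivial arc at $v$ is zero.
\item Exchanging the heights of two consecutive ends multiplies a diagram by $A^{\pm1}$. The sign depends on which of the two comes in from the left.
\end{itemize}
Equivalently, the new ends lie side by side in a short boundary interval, and returns to that interval are zero. This gives a category $\cC^+$ and a left module $N^+$ over it. They are graded by the number of new ends, and their parts of degree zero are $\cC$ and $N$. Simple diagrams without trivial arcs at $v$ form bases. For $\cC^+$ we read this after dragging the points of $Q$ to a boundary circle in the bottom of $H$.

For $i<b$, let $c_i$ be the simple arc in the top of $H$ that leaves $v$, crosses $d_{b-1},\dots,d_i$ and $a_i$, circles hole $i$, and comes back the same way. It cuts off a once-holed monogon $\Omega_i$. Let $c_b$ be the arc from $v$ to $v$ parallel to the boundary of hole $b$. Put $y_i=c_i^e$ for $i<b$.

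\begin{lem}
Each $y_i$ is central in $\cC^+$.
\end{lem}

\begin{proof}
Up to a unit, $y_i$ is the $e$-fold cable of $c_i$. Resolve the crossings of a strand with this cable. A state that joins two adjacent strands of the cable gives a return at $v$. The two other states have coefficients $A^{\pm e}=1$, whether the strand passes over or under. So the cable can pass through any strand. Moving a bundle of $e$ ends past another end costs $A^{\pm e}=1$ as well.
\end{proof}

The arc $c_b$ can be made disjoint from any diagram, so it commutes with each diagram up to a unit. Hence $\widetilde N=N^+/c_bN^+$ is a graded $\cC^+$-module.

\begin{lem}\label{derivation}
For each $i<b$ there is a derivation $\partial$ of $\cC^+[y_i^{-1}]$, of degree zero, such that $\partial f$ acts as $\pm1$ on $\widetilde N[y_i^{-1}]$.
\end{lem}

\begin{proof}
Let $\mathcal D\subset\cC^+$ be the subcategory spanned by tangles that miss the interior of $\Omega_i\times I$. No loop of such a diagram separates hole $i$ from hole $b$. So the basis of simple diagrams shows that $\mathcal D$ and $m_i$ generate a polynomial extension $\mathcal D[m_i]$. This is the span of the diagrams that do not cross $c_i$.

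If a simple diagram $x$ crosses $c_i$ in $r>0$ points, then every resolution of $c_ix$ can be arranged to cross $c_i$ in at most $r-1$ points, one for each interior segment of $c_i$; compare \cite{Mu}. Therefore
\[\cC^+[y_i^{-1}]=\mathcal D[y_i^{-1}][m_i].\]
Let $\partial$ be differentiation with respect to $m_i$.

All the loops in $f$ other than $m_i$ and $m_b$ belong to $\mathcal D$. The diagram $c_im_b$ has two crossings. One of its resolutions contains a trivial arc, one is $c_bm_i$, and the other two are arcs around both holes and lie in $\mathcal D$. So $\partial m_b$ is a unit multiple of $c_i^{-1}c_b$, which acts as zero. The only remaining contribution to $\partial f$ is $\pm\partial m_i=\pm1$.
\end{proof}

For $j>0$, spread the $j$ new ends around the boundary of hole $b$. Then $\widetilde N_j$ is a relative skein module of $H$, modulo boundary parallel arcs between cyclically adjacent new ends. Let $z$ rotate the ends by one step. It commutes with the action of $\cC$.

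\begin{lem}\label{rotation}
On the modules $\widetilde N_j$ with $j>0$ divisible by $2e$, both $m_b$ and $m_b'$ act as $z+z^{-1}$, and $z$ commutes with every $y_i$.
\end{lem}

\begin{proof}
Each of the two loops crosses the $j$ strands once. Only the two constant states survive, giving $A^{\pm j}z+A^{\mp j}z^{-1}$.

Next, carry the lowest end once around the hole, beneath the others. This operation commutes with stacking $y_i$ on top. It consists of a rotation and $j-1$ crossings next to the boundary, so it equals $A^{\pm(j-1)}z$, with a sign independent of $j$. The scalar is the same for all the $j$ in question.
\end{proof}

Put
\[M_0=k[z^{\pm1}]\otimes_{k[m]}N,\qquad M_l=\widetilde N_{2el}\quad(l>0),\]
where $m=z+z^{-1}$. By Lemma \ref{rotation}, the sum $M=\bigoplus M_l$ is a graded module over $k[z^{\pm1},y_1,\dots,y_{b-1}]$, with a commuting action of $\cC$. Every $m_i-m_i'$ annihilates it, and so does $f$. As a $\cC$-module, $M_0\cong N\oplus N$. Consider the part of degree zero of the \v Cech complex,
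\begin{equation}\label{cech}
0\to M_0\to\bigoplus_iM[y_i^{-1}]_0\to\cdots\to M[(y_1\cdots y_{b-1})^{-1}]_0\to\Delta\to0,
\end{equation}
where $\Delta$ is defined as the last cokernel.

\begin{lem}\label{exact}
The sequence {\rm(\ref{cech})} is exact. On every object its terms are flat over $k[m_1,\dots,m_b]$, and $\Delta(n)=0$ for $n<2b-2$.
\end{lem}

\begin{proof}
Let $U=k[z^{\pm1},m_1,\dots,m_{b-1}]$, which is free over $k[m_1,\dots,m_b]$. Filter by the arcs used in (\ref{coordinates}). If $l>0$, then in the piece around hole $b$ all $2el$ new ends run to $d_{b-1}$, and the other strands are nested arcs. For given $w_{b-1}$ these diagrams differ by powers of $z$. So for every $l\ge0$, the module $M_l(n)$ is free over $U$. Its basis is indexed as in Section \ref{higher}, with the additional condition $w_{b-1}\ge2el$. The leading term of $y_i$ adds $2e$ to $\alpha_i$ and to each $h_j$ with $j>i$, and its coefficient is a unit of $U$.

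The \v Cech complex is the direct limit over $r$ of the Koszul complexes on $y_1^r,\dots,y_{b-1}^r$. Such a complex has a term $M_{r|X|}(n)$ for each subset $X\subset\{1,\dots,b-1\}$. From the coordinates of a basis element of this term, subtract those of $\prod_{i\in X}y_i^r$. The result is an integer solution of (\ref{coordinates}) with all $\beta_i\ge0$, with $w_{b-1}\ge0$, and with $w_0\le n$. The graded Koszul complex splits as a sum over these solutions and the diagrams left of $d_0$. A summand has one copy of $U$ for each $X$ such that
\begin{equation}\label{conditions}
\alpha_i+2er\,|X\cap\{i\}|\ge0,\qquad h_i+2er\,|X\cap\{1,\dots,i-1\}|\ge0\qquad\text{for all }i.
\end{equation}

Suppose that some $\alpha_i\ge0$, and take the largest such $i$. Starting from $w_{b-1}\ge0$ and working downward, we find $h_j=w_j-\alpha_j>0$ and $w_{j-1}=h_j+\beta_j>0$ for every $j>i$. So (\ref{conditions}) does not depend on whether $i\in X$. The summand is then the cone of an isomorphism, and is exact.

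Otherwise every $\alpha_i$ is negative, and only the full set $X$ can occur. In this case each $\beta_i-\alpha_i$ is positive and even, so
\[n\ge w_0=w_{b-1}+\sum_{i=1}^{b-1}(\beta_i-\alpha_i)\ge2b-2.\]

The filtration is exhaustive and bounded below. So each Koszul complex has cohomology only in the top degree, where it is free over $U$ and vanishes for $n<2b-2$. Now pass to the direct limit.
\end{proof}

\begin{prop}\label{even}
For every knot, $T(\bar N)$ has no odd homology.
\end{prop}

\begin{proof}
Differentiating (\ref{square}) by the derivation of Lemma \ref{derivation} gives
\[\sigma\,\partial\sigma+\partial\sigma\,\sigma=\partial f.\]
So $T$ is contractible on each of the localized modules in (\ref{cech}). By flatness, $m-\mu$ is injective on them, and therefore $T$ is exact on their reductions modulo $m-\mu$. The sequence (\ref{cech}) also stays exact after this reduction. It has $b-1$ middle terms, so
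\begin{equation}\label{shift}
H_j(T(\bar N))^{\oplus2}\cong H_{j+b-1}(T(\bar\Delta)).
\end{equation}

By (\ref{shape}) and Lemma \ref{exact}, the complex $F(\bar\Delta)$ lies in degrees $b-1,\dots,2b-2$. The $b-1$ elements $m_i-\mu$ with $i<b$ form a regular sequence on its terms. They also annihilate its homology. Indeed, the loops at the two ends of a lower bridge agree on $\bar\Delta$, those at the two ends of an upper bridge agree on $N'$, and the knot is connected. By Lemma \ref{acyclic}, $F(\bar\Delta)$ has homology only in degree $b-1$.

The complex $T(\bar\Delta)$ has a filtration, finite in each degree, whose quotients are the even shifts of $F(\bar\Delta)$. So its homology lies in degrees congruent to $b-1$ modulo $2$. Now apply (\ref{shift}).
\end{proof}

\section{Freeness}

Assume (F), and put $C=C(N)$. This is a complex of free $R[m]$-modules with $H_0(C)=S(E)$. Lemma \ref{reduction} and Propositions \ref{depth} and \ref{even} give
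\begin{equation}\label{vanish}
H_1(C\otimes_{R[m]}\mathbb F)=0\quad\text{for the residue field $\mathbb F$ of every maximal ideal of }R[m].
\end{equation}
For any complex of free modules in nonnegative degrees, $\Tor_1(H_0,\mathbb F)$ is a quotient of the first homology with coefficients in $\mathbb F$.

\begin{proof}[Proof of Theorem \ref{free}]
By (\ref{vanish}), $\Tor_1^{R[m]}(S(E),\mathbb F)=0$ at every maximal ideal. Since $S(E)$ is finitely generated, it is projective. Finitely generated projective modules over $\bZ[A^{\pm1},m]$ are free, by Swan's extension of the Quillen--Suslin theorem \cite{Sw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
(1) Let $\cO=\bZ[\zeta]$. By (\ref{finite}), $S_\zeta(E)$ is finitely generated over $\cO[m]$. Applying (\ref{vanish}) to $C\otimes_R\cO$ shows that it is projective. If a prime $p$ divides the order of $\zeta$, then $\zeta$ and its prime-to-$p$ part have the same image in any field of characteristic $p$. So they give the same rank. Removing the primes one at a time leads to $\zeta=1$.

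(2) The complex $C\otimes\cO$ is built from shifts of $F(N)\otimes\cO$, so its homology modules are finitely generated by (\ref{finite}). Since $H_0(C\otimes\cO)$ is projective, $H_1(C\otimes\cO)\otimes\mathbb F=H_1(C\otimes\mathbb F)=0$ at every maximal ideal of $\cO[m]$. Hence $H_1(C\otimes\cO)=0$, and $\Tor_1^R(S(E),\cO)=0$. This says that the minimal polynomial $\phi$ of $\zeta$ acts injectively on $S(E)$.

A torsion element $x$ is therefore annihilated by a polynomial prime to $\phi$. As $S_\zeta(E)$ has no $\cO$-torsion, $x$ maps to zero there. So $x=\phi x'$, and $x'$ is again torsion. Finally, $A^n-1$ is a product of such polynomials $\phi$.

(3) The skein algebra of the torus has generators $x_1,x_2,x_3$ satisfying $Ax_1x_2-A^{-1}x_2x_1=(A^2-A^{-2})x_3$ and its cyclic permutations \cite{BP}. In particular it is Noetherian. So if the torsion submodule is nonzero, it has a simple quotient $V$, say with generator $g$. By Schur's lemma, $V$ is a vector space over the fraction field of $R/\mathfrak p$ for some prime $\mathfrak p$.

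Order the monomials $x^a=x_1^{a_1}x_2^{a_2}x_3^{a_3}$ by degree and then lexicographically. Consider the exponents $a$ for which $sx^ag$ is an $R$-combination of earlier terms $x^{a'}g$, for some nonzero $s\in R/\mathfrak p$. If $s$ works for $a$, it works for every exponent that is coordinatewise larger. By Dickson's lemma, one $s$ works for all these exponents. The other terms $x^ag$ then form a basis of $V$ over $(R/\mathfrak p)[s^{-1}]$, so this ring is a field. Being finitely generated over $\bZ$, it is finite. Thus some $A^n-1$ annihilates $V$, which contradicts (2).
\end{proof}

\end{document}
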